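# Cooperative nonlocal dispersal systems for all dispersal rates: continuity on $[0,\infty]^l$, optimal rates, and a sharp existence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhang computed three limits of the spectral bound of an autonomous, pointwise irreducible, cooperative nonlocal dispersal system. We show that the spectral bound extends continuously to the whole cube $[0,\infty]^l$ of dispersal rates, for time-periodic coefficients and without irreducibility. Under hypotheses weaker than Zhang's we find the optimal rates of convergence. With $l_2$ non-dispersing species and the others dispersing at rate $D$, the optimal general rate is $D^{-1/l_2}$. We also prove a converse to Zhang's large-dispersal criterion for a principal eigenvalue, and answer his question on the basic reproduction ratio of general partially degenerate systems.

## 1. Introduction

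### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be a bounded connected open set. Unlabelled integrals are over $\Omega$. Let $k_1,\dots,k_l\ge0$ be continuous on $\overline\Omega\times\overline\Omega$ with $k_i(x,x)>0$, and put
$$L_iu(x)=\int k_i(x,y)u(y)\,dy-\chi_i(x)u(x),\qquad \chi_i(x)=\int k_i(y,x)\,dy .$$
There is a continuous $p_i>0$ with $L_ip_i=0$ and $\int p_i=1$ [Z, Lemma 4.1]. Write $\Pi_iu=p_i\int u$.

Let $M(x,t)$ be a continuous $l\times l$ matrix function, $1$-periodic in $t$ and cooperative (its off-diagonal entries are nonnegative). We study
$$\partial_tu_i=d_iL_iu_i+(Mu)_i,\qquad 1\le i\le l.\tag{1}$$
We write $r(\cdot)$ for the spectral radius and $s(\cdot)$ for the spectral bound.

When $M=M(x)$ is autonomous and $l=l_1+l_2$ with $l_1,l_2\ge1$, split $M$ into the corresponding blocks $M_{jk}$. Put $\mathsf p=\operatorname{diag}(p_1,\dots,p_{l_1})$ and $\eta_{22}=\max_xs(M_{22}(x))$. For $\gamma>\eta_{22}$ let
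$$\tilde B_\gamma=\int\big[M_{11}+M_{12}(\gamma-M_{22})^{-1}M_{21}\big]\mathsf p\,dx,\qquad 
\Theta=\lim_{\gamma\downarrow\eta_{22}}s(\tilde B_\gamma)-\eta_{22}\in(-\infty,\infty].$$
The matrix $\tilde B_\gamma$ is cooperative, continuous and entrywise nonincreasing in $\gamma$. If $\Theta>0$, the equation $s(\tilde B_\gamma)=\gamma$ has a unique root $\gamma^*>\eta_{22}$.

### 1.2 Previous results

Zhang [Z, Theorems A and B] assumes that $M$ is autonomous and that every $M(x)$ is irreducible. He proves the following.

* **(A)** Let $d_i>0$ for $i\le l_1$ and $d_i=0$ for $i>l_1$. A principal eigenvalue exists in each of two cases:
  1. $(\max H-H)^{-1}\notin L^1(\Omega)$, where $H=s(M-\operatorname{diag}(d_i\chi_i))$;
  2. $\Theta>0$ and $d_1,\dots,d_{l_1}$ are large.
* **(B)** The spectral bound tends to $\max_xs(M(x))$ as all $d_i\to0$, and to $s\big((\int m_{ij}p_j)_{ij}\big)$ as all $d_i\to\infty$. If $d_1,\dots,d_{l_1}\to\infty$ and the other rates are zero, it tends to $\gamma^*$ when $\Theta>0$ and to $\eta_{22}$ when $\Theta\le0$.

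He also proves continuity at finite rates. At the end of [Z, §5] he leaves open the limits of the basic reproduction ratio for general partially degenerate systems.

When all species disperse, small and large dispersal limits were obtained by Lin and Wang [LW]. The periodic case was treated by Feng, Li, Ruan and Xin [FLRX] and by Wu, Li, Sun and Vo [WLSV]. Onyido, Salako, Uba and Udeani [OSUU] let the two rates vary separately in an autonomous two-species model. For dispersing species, criterion (A1) is known under weaker coupling hypotheses [WLSV, WZ]. Lin, Cheng and Wang [LCW] give variational formulas for the spectral bound and reproduction ratio of reducible systems.

To my knowledge, these works do not give the mixed limits for general systems, the rate of convergence in the partially degenerate case, or a converse to (A2).

### 1.3 New results

Give $\mathcal D=[0,\infty]^l$ the metric
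$$\rho(d,d')=\max_i\Big|\frac1{1+d_i}-\frac1{1+d_i'}\Big| .$$
For $d\in\mathcal D$ let $F=\{i:d_i=\infty\}$ and $S=\{i:d_i<\infty\}$. For $i\in F$ we read the $i$-th equation of (1) as the *shadow equation*
$$u_i=v_i(t)p_i(x),\qquad v_i'=\int(Mu)_i\,dx .$$
Then (1) is a linear ODE with bounded generator on
$$X_d=\{u\in C(\overline\Omega)^l:\ u_i\in\mathbb Rp_i\text{ for }i\in F\}.$$

Let $\lambda(d)=\lambda(d,M)$ be the logarithm of the spectral radius of its period map. For autonomous $M$ this is the spectral bound of the generator. We say that *a principal eigenvalue exists* if $e^{\lambda(d)}$ is an isolated eigenvalue of the period map, of finite algebraic multiplicity, with a nonnegative eigenfunction.

Write $d^\infty=(\infty,\dots,\infty,0,\dots,0)$, with $l_1$ infinite entries.

**Theorem 1 (all limits).** The function $\lambda(d,M)$ is jointly continuous in $d\in\mathcal D$ and in $M$, with the uniform norm on $M$. The set of $d\in\mathcal D$ at which a principal eigenvalue exists is open. If $M$ is autonomous, then:

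* for $\Theta>0$, $\lambda(d^\infty)=\gamma^*$ and a principal eigenvalue exists for all $d$ near $d^\infty$;
* for $\Theta\le0$, $\lambda(d^\infty)=\eta_{22}$.

No irreducibility is assumed. The three limits in (B) are the values of $\lambda$ at three vertices of $\mathcal D$, and (A2) is a special case.

To state the rates, let $V_d(x)$ be the monodromy matrix of the ODE
$$\xi'=\big(M_{SS}(x,t)-\operatorname{diag}(d_i\chi_i(x))_{i\in S}\big)\xi .$$
Put $h_d(x)=\log r(V_d(x))$ and $\eta(d)=\max_xh_d(x)$, with $\eta(d)=-\infty$ if $S=\emptyset$. Let $\nu(d)$ be the largest algebraic multiplicity of $e^{\lambda(d)}$ as an eigenvalue of one of the matrices $V_d(x)$. If it is an eigenvalue of none of them, put $\nu(d)=1$.

We use the following time-averaged form of Zhang's hypothesis.

**(I)** The matrix $\bar M(x)=\int_0^1M(x,t)\,dt$ is irreducible for every $x\in\overline\Omega$.

**Theorem 2 (optimal rates).** Let $d^*\in\mathcal D$ and $\nu=\nu(d^*)$. Assume that (I) holds or that no entry of $d^*$ is zero.

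(a) There is $C$ such that, for all $d\in\mathcal D$,
$$-C\rho(d,d^*)\le\lambda(d)-\lambda(d^*)\le C\rho(d,d^*)^{1/\nu}.$$

(b) If $d^*\ne0$, or if all $k_i$ are strictly positive, then $|\lambda(d)-\lambda(d')|\le C\rho(d,d')^{1/\nu}$ for all $d,d'$ near $d^*$.

In particular, under (I) and with strictly positive kernels, $\lambda$ is Hölder continuous on all of $\mathcal D$ with exponent $1/\max(1,l-1)$.

Under Zhang's hypotheses, the errors in the first two limits of (B) are therefore $O(\max d_i)$ and $O(1/\min d_i)$. In the third limit, with $D=\min_{i\le l_1}d_i$, the error is always $O(D^{-1/l_2})$. It is $O(1/D)$ if $\Theta>0$ or if every $M_{22}(x)$ is irreducible. Example 1 shows that the exponents $1/l_2$ and $1/(l-1)$ cannot be improved.

The main difficulty is the case $\lambda(d^*)=\eta(d^*)$. There the limit lies in the essential spectrum, so perturbation theory for isolated eigenvalues does not apply. Lemma 4 replaces it.

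Call $d^*$ a *Morse point* if $S\neq\emptyset$ and $h_{d^*}$ attains its maximum only at finitely many points $x_k\in\Omega$, each with these properties:

* on a closed ball $B$ around $x_k$, the $\chi_i$ are $C^2$ and $t\mapsto M(\cdot,t)$ is continuous into $C^2(B)$;
* $e^{\eta(d^*)}$ is an algebraically simple eigenvalue of $V_{d^*}(x_k)$;
* the Hessian of $h_{d^*}$ at $x_k$ is negative definite.

For autonomous $M$ we have $h_{d^\infty}=s(M_{22})$.

**Theorem 3 (converse to (A2)).**

(a) Let $N\ge3$ and let $d^*$ be a Morse point. Suppose that principal eigenvalues exist along a sequence $d^n\to d^*$. Then system (1) at $d^*$ has a nonzero nonnegative $L^1$-valued solution with $u(1)=e^{\lambda(d^*)}u(0)$.

(b) Let $M$ be autonomous and $d^\infty$ a Morse point. Assume (I) or $N\ge3$. If $\Theta<0$, then for all $d$ near $d^\infty$ there is no principal eigenvalue, and $\lambda(d)=\eta(d)$.

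Thus, in the setting of (b), the sign of a nonzero $\Theta$ decides existence for large dispersal. The Morse hypothesis cannot be omitted (Example 3), and both outcomes occur when $\Theta=0$ (Example 4).

Finally, let $M^0$ be cooperative and $M^1\ge0$, both continuous and $1$-periodic. They describe transitions and new infections. Where $\lambda(d,M^0)<0$, let $\mathcal R_0(d)$ be the spectral radius of the next-generation operator, recalled in §6.

**Theorem 4 (reproduction ratio).** The function $\mathcal R_0$ is continuous on the open set $\{d\in\mathcal D:\lambda(d,M^0)<0\}$. If $M^0,M^1$ are autonomous and $d^\infty$ lies in this set, then
$$\lim_{d\to d^\infty}\mathcal R_0(d)=\inf\{\mu>0:\ \eta_{22}^\mu<0\text{ and }s(\tilde B_0^\mu)<0\},$$
where the superscript $\mu$ refers to the matrix $M^0+\mu^{-1}M^1$.

## 2. The period map is Lipschitz on the cube

Let $\mathfrak A$ be the set of operators $T=U+\Gamma$ of the form
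$$(Tu)(x)=U(x)u(x)+\int\Gamma(x,y)u(y)\,dy,$$
where $U$ and $\Gamma$ are continuous matrix functions on $\overline\Omega$ and $\overline\Omega\times\overline\Omega$. We call $U$ the *local part* and $\Gamma$ the *kernel*. They are determined by $T$, since a nonzero multiplication operator is not compact.

Let $|\cdot|$ denote Euclidean vector and operator norms. With
$$\|T\|=\max|U|+|\Omega|\max|\Gamma|,$$
$\mathfrak A$ is a Banach algebra, and $T\mapsto U$ is a homomorphism. This norm dominates the operator norms on $C(\overline\Omega)^l$, $L^1$ and $L^2$. We write $T\ge0$ if $U,\Gamma\ge0$ entrywise.

**Lemma 1.** For $t>0$ the kernel of $e^{tL_i}$ is strictly positive. There are $C,\beta>0$ with $\|e^{tL_i}-\Pi_i\|\le Ce^{-\beta t}$ for $t\ge0$.

*Proof.* Drop the index. Let $K$ be the integral operator with kernel $k$, and let $\bar\chi=\max\chi$. Since $L+\bar\chi\ge K\ge0$,
$$e^{tL}\ge e^{-t\bar\chi}\sum_{n\ge0}t^nK^n/n!.\tag{2}$$
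The function $k$ is positive near the diagonal and $\overline\Omega$ is connected. Hence at each $(x,y)$ the kernel of some $K^n$ is positive. This proves the first claim.

For the second we use Doeblin's argument. The local part of $e^L$ is $e^{-\chi}$, and $\min\chi>0$. So for small $\theta>0$ the operator
$$Q=(e^L-\theta\Pi)/(1-\theta)=q+\Gamma$$
satisfies $Q\ge0$ and $q\le1$. As $\int Lu=0$, the operator $Q$ preserves integrals and is a contraction of $L^1$.

The maximum modulus of a continuous scalar kernel is its $L^1\to L^\infty$ norm. The identity
$$Q^n=q^n+\sum_{j<n}q^j\Gamma Q^{n-1-j}$$
therefore gives $\|Q^n\|\le1+Cn$. Since $L\Pi=\Pi L=0$, we have $e^{nL}-\Pi=(1-\theta)^nQ^n(I-\Pi)$. Multiplying by $e^{(t-n)L}$ with $n=\lfloor t\rfloor$ finishes the proof. ∎

Put $E_d(t)=\operatorname{diag}(e^{td_iL_i})$, where the $i$-th entry means $\Pi_i$ for all $t\ge0$ if $d_i=\infty$. Define $\Phi(t)\in\mathfrak A$ by
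$$\Phi(t)=E_d(t)+\int_0^tE_d(t-s)M(s)\Phi(s)\,ds,\tag{3}$$
and set $T_d=T_{d,M}=\Phi(1)=U_d+\Gamma_d$.

The function $\Phi(t)u$ solves (1) with initial value $E_d(0)u\in X_d$. Thus $T_d$ equals the period map on $X_d$ and vanishes on $\ker E_d(0)$. The period map is invertible, so $r(T_d)=e^{\lambda(d)}>0$. Taking local parts in (3) gives $U_d(x)=V_d(x)\oplus0$.

Adding $cI$ to $M$ multiplies $T_d$ by $e^c$. When $M\ge0$, iterating (3) gives a series of nonnegative terms, so
$$T_d\ge E_d(1)+\int_0^1E_d(1-s)M(s)E_d(s)\,ds\ge0 .\tag{4}$$
Consequently $T_d\ge0$ for every cooperative $M$. Also $V_d(x)$ is nonnegative with positive diagonal, and it is irreducible if $\bar M_{SS}(x)$ is. Because the diagonal is positive, the Perron root is the only eigenvalue of $V_d(x)$ of maximal modulus.

**Lemma 2.** For $M,M'$ in a bounded set and all $d,d'\in\mathcal D$,
$$\|T_{d,M}-T_{d',M'}\|\le C\big(\rho(d,d')+\|M-M'\|_\infty\big).$$

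*Proof.* By Lemma 1, $E_d(t)$ is bounded uniformly in $d$ and $t$. By Gronwall's inequality, so is $\Phi(t)$ for $t\le1$. Moreover,
$$\|\partial_ae^{taL_i}\|=\|tL_i(e^{taL_i}-\Pi_i)\|\le Cte^{-\beta ta}.$$
The value of the right side at $t=1$ and its integral over $0<t<1$ are both at most $C(1+a)^{-2}$. Integrate in $a$ between $d_i$ and $d_i'$; Lemma 1 allows an infinite endpoint when $t>0$. For $e(t)=\|E_d(t)-E_{d'}(t)\|$ this gives
$$e(1)+\int_0^1e(t)\,dt\le C\rho(d,d').$$

Put $\varepsilon=\rho(d,d')+\|M-M'\|_\infty$. The norm $\Delta(t)$ of the difference of the two solutions of (3) satisfies
$$\Delta(t)\le e(t)+C\varepsilon+C\int_0^t\Delta .$$
Gronwall's inequality gives $\int_0^1\Delta\le C\varepsilon$, and hence $\Delta(1)\le C\varepsilon$. ∎

**Lemma 3.** Let $0\le T=U+\Gamma\in\mathfrak A$ and $r_0(T)=\max_xr(U(x))$. Then:

1. $r(T)$ is the same on $C(\overline\Omega)^l$ and on $L^2$, and $r(T)\ge r_0(T)$.
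2. $r(T)$ is an isolated eigenvalue of finite algebraic multiplicity with a nonnegative eigenfunction if and only if $r(T)>r_0(T)$.
3. $r$ and $r_0$ are continuous on $\{T\in\mathfrak A:T\ge0\}$.

*Proof.* The operator $\Gamma$ is compact on both spaces. By the analytic Fredholm theorem, the spectrum in $|z|>r_0$ consists of isolated eigenvalues of finite algebraic multiplicity. The corresponding $L^2$ eigenfunctions $u=(z-U)^{-1}\Gamma u$ are continuous.

Suppose $U(x_0)\xi=z\xi$ with $\xi\neq0$. Multiply $\xi$ by normalized bump functions with disjoint supports approaching $x_0$. This gives approximate eigenvectors of $U$ with no convergent subsequence. So neither $z-U$ nor $z-T$ is Fredholm, on either space.

This proves part 1. It also proves "only if" in part 2, since $r_0$ is an eigenvalue of some $U(x_0)$. The converse is Nussbaum's theorem [Nu, Corollary 2.2]: if a positive operator on a space with a total cone has spectral radius larger than its essential spectral radius, then the spectral radius has an eigenvector in the cone.

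For part 3 we follow the dichotomy of [Z, Appendix]. Clearly $r_0$ is continuous, and $r$ is upper semicontinuous. If $r(T)=r_0(T)$, lower semicontinuity at $T$ follows from $r\ge r_0$. Otherwise it follows from the persistence of isolated eigenvalues under small perturbations [Ka, Theorem IV.3.16]. ∎

In particular, $\lambda(d)\ge\eta(d)$, and **a principal eigenvalue exists exactly when $\lambda(d)>\eta(d)$**. In Zhang's setting the same inequality characterizes existence, so our definition agrees with his.

## 3. Proof of Theorem 1

Continuity and openness follow from Lemmas 2 and 3.

Let $M$ be autonomous. In the coordinates $u=(\mathsf pv,w)$ the generator at $d^\infty$ is
$$P(v,w)=\Big(\int(M_{11}\mathsf pv+M_{12}w),\ \ M_{21}\mathsf pv+M_{22}w\Big).\tag{5}$$
For real $\gamma>\eta_{22}$, eliminating $w$ shows that $\gamma\in\sigma(P)$ if and only if $\gamma\in\sigma(\tilde B_\gamma)$. Also $s(P)\in\sigma(P)$, since $P+cI$ is positive for large $c$, and $s(P)\ge\eta(d^\infty)=\eta_{22}$.

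If $\Theta>0$, then $\gamma^*\in\sigma(\tilde B_{\gamma^*})$, while $s(\tilde B_\gamma)<\gamma$ for $\gamma>\gamma^*$. Hence $s(P)=\gamma^*>\eta(d^\infty)$, and a principal eigenvalue exists at and near $d^\infty$.

If $\Theta\le0$, then $s(\tilde B_\gamma)<\gamma$ for all $\gamma>\eta_{22}$. Hence $s(P)=\eta_{22}$. ∎

## 4. Proof of Theorem 2

The key estimate says that, on $L^2$, a strictly positive kernel does not worsen the resolvent bound of the local part. No spectral gap is needed. The factorization through $\Gamma(z-U)^{-1}$ is the classical Birman–Schwinger device, used for such operators by Bürger [Bü]. The additional ingredient is inequality (6).

**Lemma 4.** Let $0\le T=U+\Gamma\in\mathfrak A$ with $r(T)=1$. Suppose that, for some $a\ge0$ and $\kappa,\nu\ge1$,
$$a\le\Gamma_{ij}(x,y)\le\kappa a,\qquad|U(x)^n|\le\kappa(n+1)^{\nu-1}$$
for all $i,j,x,y$ and $n\ge0$. Then
$$\|(1+\delta-T)^{-1}\|_{L^2\to L^2}\le C\delta^{-\nu}\qquad(0<\delta\le1),$$
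where $C$ depends only on $\kappa,\nu,l$.

*Proof.* Put $z=1+\delta$, $w=1+\delta/2$ and $\mathbf 1=(1,\dots,1)^T$. Define
$$R_z(x)=(z-U(x))^{-1},\qquad f_z(x)=\mathbf 1^TR_z(x)\mathbf 1,$$
and define $R_w,f_w$ in the same way.

*Step 1: a pointwise inequality.* We have $f_z=\sum_{n\ge0}b_n$, where $b_n=z^{-n-1}\mathbf 1^TU^n\mathbf 1\ge0$. The power bound gives
$$b_n\le C\delta^{1-\nu},\qquad |R_z|\le f_z\le C\delta^{-\nu}.$$
This settles the case $a=0$, so assume $a>0$. Next,
$$f_z^2\le2\sum_nb_n\sum_{m\le n}b_m\le C\delta^{1-\nu}\sum_n(n+1)b_n .$$
Since $z/w\ge1+\delta/3$,
$$f_w-f_z=\sum_nb_n\big((z/w)^{n+1}-1\big)\ge\frac\delta3\sum_n(n+1)b_n .$$
Combining these and integrating, we obtain
$$\|f_z\|_2^2\le C\delta^{-\nu}J,\qquad\text{where } J=\int(f_w-f_z)>0.\tag{6}$$

*Step 2: a supersolution.* Let $\psi=(w-T)^{-1}\mathbf 1\ge\mathbf 1/w$ and $\phi=\Gamma\psi$. Then $(w-U)\psi=\phi+\mathbf 1$, so $R_w\phi\le\psi$ and $\Gamma R_w\phi\le\phi$. By the bounds on $\Gamma$, we may rescale $\phi$ so that $\mathbf 1\le\phi\le\kappa\mathbf 1$.

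Put $W=\Gamma R_z$. As $R_w\ge R_z$,
$$0\le W\phi\le\phi-\Gamma(R_w-R_z)\mathbf 1\le\phi-aJ\mathbf 1\le(1-aJ/\kappa)\phi .$$
Therefore
$$\sum_{n\ge0}W^n\mathbf 1\le\frac{\kappa^2}{aJ}\mathbf 1,$$
with uniform convergence.

*Step 3: the resolvent.* Since $(z-T)^{-1}$ is positive, it suffices to estimate it on $0\le u\in L^2$. By Cauchy–Schwarz, $Wu\le\kappa a\|f_z\|_2\|u\|_2\mathbf 1$. Using $z-T=(I-W)(z-U)$, we get
$$(z-T)^{-1}u=R_zu+R_z\sum_{n\ge0}W^n(Wu)\le R_zu+\frac{\kappa^3}J\|f_z\|_2\|u\|_2\,R_z\mathbf 1 .$$
Since $|R_z\mathbf 1|\le f_z$, the norm of the resolvent is at most $C\delta^{-\nu}+\kappa^3\|f_z\|_2^2/J$. Now apply (6). ∎

The next two lemmas verify the hypotheses of Lemma 4. Put $m=6l$.

**Lemma 5.** Suppose that either (I) holds and $d\ne0$, or all $d_i>0$ and $\int\bar M\,dx$ is irreducible. Then every entry of the kernel of $T_d^m$ is strictly positive.

*Proof.* We may assume $M\ge0$. Let $\hat E$ be diagonal, with entry $I$ if $d_i=0$ and $\Pi_i$ if $d_i>0$. By Lemma 1, $E_d(1)\ge c\hat E$ for some $c>0$. Also $\hat EE_d(t)=E_d(t)\hat E=\hat E$. So (4) gives
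$$T_d^3\ge c^2\hat ET_d\hat E\ge c^2\mathcal B,\qquad\text{where }\mathcal B=\hat E(I+\bar M)\hat E .$$

Fix $j$ with $d_j>0$. The kernel of $\mathcal B^{2l}=\mathcal B^l\hat E\mathcal B^l$ is at least $\alpha(x)\omega(y)^T$, where
$$\alpha=\mathcal B^l(p_je_j),\qquad\omega=(\mathcal B^*)^le_j .$$

If $u\ge0$ is continuous and $u_i(x)>0$, then $(\hat Eu)_i(x)>0$ and $(\hat E^*u)_i(x)>0$. Under (I), all entries of $(I+\bar M(x))^l$ are positive. Hence $\alpha$ and $\omega$ are strictly positive everywhere.

In the second case every diagonal entry of $\hat E$ is a $\Pi_i$. Then each application of $\mathcal B$ or $\mathcal B^*$ spreads positivity, on all of $\overline\Omega$, along the nonzero entries of $I+\int\bar M$ or its transpose. The same conclusion follows. ∎

**Lemma 6.** Let $\nu=\nu(d^*)$. For all $d$ near $d^*$, all $x$ and all $n\ge0$,
$$|(e^{-\lambda(d)}U_d(x))^n|\le C(n+1)^{\nu-1}.$$

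*Proof.* The matrices $e^{-\lambda(d)}U_d(x)$ are continuous in $(d,x)$, and their eigenvalues lie in the closed unit disc. At $d=d^*$, at most $\nu$ eigenvalues lie on the unit circle, counted with multiplicity. By compactness of $\overline\Omega$ there is $\theta<1$ such that, for $d$ near $d^*$ and all $x$, at most $\nu$ eigenvalues have modulus greater than $\theta$.

Let $Z$ be an upper triangular matrix unitarily similar to $e^{-\lambda(d)}U_d(x)$. Its entries are uniformly bounded, and
$$(Z^n)_{ij}=\sum_{i=i_0<\dots<i_k=j}Z_{i_0i_1}\cdots Z_{i_{k-1}i_k}\sum_{n_0+\dots+n_k=n-k}\ \prod_{q=0}^kZ_{i_qi_q}^{n_q}.$$
Once the exponents of the diagonal entries of modulus at most $\theta$ are fixed, at most $(n+1)^{\nu-1}$ choices remain for the others. So the inner sum has modulus at most $(1-\theta)^{-l}(n+1)^{\nu-1}$. ∎

**Proof of Theorem 2.**

*Reduction.* Suppose that (I) fails, so that all $d_i^*>0$. Order the species so that $\int\bar M$ is block triangular with irreducible diagonal blocks, counting $1\times1$ blocks as irreducible. Then $M(x,t)$ and $T_d$ are block triangular too, and $\lambda$ is the maximum of the growth rates of the diagonal blocks.

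By Theorem 1, only blocks attaining this maximum at $d^*$ matter near $d^*$. Their indices $\nu$ are at most $\nu(d^*)$, and the estimates pass to maxima. So in this case we may assume that $\int\bar M$ is irreducible.

*Kernel bounds.* If $d^*\ne0$, Lemmas 2 and 5 show that the kernel entries of $T_d^m$ lie between two positive constants for all $d$ near $d^*$. At $d=0$ the kernel is zero.

Now let $d^*=0$ and all $k_i>0$, and write $|d|=\max d_i$. For small $d$, Lemma 2 bounds the kernel of $T_d^m$ by $C|d|$. By (2) and (4), $(\Gamma_d)_{jj}\ge cd_j$. By (I), the entries of $U_d^l$ and $U_d^{m-l-1}$ have a positive lower bound for small $d$. The kernel of $T_d^m$ dominates $U_d^l\Gamma_dU_d^{m-l-1}$, so its entries are at least $c|d|$.

Together with Lemma 6, this shows that $T=(e^{-\lambda(d)}T_d)^m$ satisfies the hypotheses of Lemma 4 for $d=d^*$. Under the assumptions of (b), it does so for all $d$ near $d^*$, with one $\kappa$.

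*Upper bounds.* Take such a $d$. Let $d'$ be near $d^*$ with $\lambda(d')>\lambda(d)$, and put $T'=(e^{-\lambda(d)}T_{d'})^m$. By Lemma 2, $\|T'-T\|\le C\rho(d,d')$. Write
$$r(T')=e^{m(\lambda(d')-\lambda(d))}=1+\delta .$$
By continuity, $\delta\le1$ if the neighbourhood is small.

The spectral radius of a positive operator on $L^2$ belongs to its spectrum, so $1+\delta-T'$ is not invertible. Hence
$$1\le\|(1+\delta-T)^{-1}\|_{L^2\to L^2}\,\|T'-T\|\le C\delta^{-\nu}\rho(d,d').$$
Thus $\lambda(d')-\lambda(d)\le\delta\le C\rho(d,d')^{1/\nu}$. This proves (b), and the upper bound in (a) near $d^*$.

*Lower bound in (a).* If $\lambda(d^*)>\eta(d^*)$, then $d^*\ne0$ and $\nu=1$, so (b) applies.

Otherwise let $S^*=\{i:d_i^*<\infty\}$. For $d$ near $d^*$ we have $|d_i-d_i^*|\le C\rho(d,d^*)$ for $i\in S^*$. By comparison for cooperative ODEs, the $S^*\times S^*$ block of $V_d(x)$ dominates $e^{-C\rho(d,d^*)}V_{d^*}(x)$. Therefore
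$$\lambda(d)\ge\eta(d)\ge\eta(d^*)-C\rho(d,d^*)=\lambda(d^*)-C\rho(d,d^*).$$
Away from $d^*$, both bounds in (a) hold because $\lambda$ is bounded.

*The global statement.* Under (I), $V_d(x)$ is irreducible when all $d_i$ are finite, so $\nu(d)=1$. Otherwise $|S|\le l-1$. Hence $\nu(d)\le\max(1,l-1)$ everywhere. Part (b) and compactness of $\mathcal D$ finish the proof. ∎

## 5. Proof of Theorem 3

The integrability of $|x|^{-2}$ for $N\ge3$ underlies the scalar nonexistence examples of Coville [Co] and Shen–Zhang [SZ]. Here we need it uniformly as the rates, and with them the maximum points, vary.

**(a)** If $\lambda(d^*)>\eta(d^*)$, use the principal eigenfunction. So assume $\lambda(d^*)=\eta(d^*)$.

Write $T_{d^n}=U_n+\Gamma_n$ and $z_n=e^{\lambda(d^n)}$. Then $z_n\to z=e^{\eta(d^*)}$ and $z_n>\max_xr(U_n(x))$. Let $u_n\ge0$ be a principal eigenfunction with $\|u_n\|_1=1$. Then
$$u_n=R_n\Gamma_nu_n,\qquad\text{where } R_n(x)=(z_n-U_n(x))^{-1}.$$
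The kernels $\Gamma_n$ converge uniformly by Lemma 2. By Arzelà–Ascoli, we may assume that $\Gamma_nu_n$ converges uniformly. Also $R_n$ converges locally uniformly away from the points $x_k$. We claim that $(R_n)$ is uniformly integrable near each $x_k$.

Let $B$ be a small closed ball around $x_k$. The local part of (3) is a Volterra equation in the Banach algebra of $C^2$ matrix functions on $B$. Moreover $\|e^{-t\chi_i}\|_{C^2(B)}\le Ce^{-\beta t}$ for some $\beta>0$. The proof of Lemma 2, with $-\chi_i$ and $0$ in place of $L_i$ and $\Pi_i$, therefore gives $U_n\to U_{d^*}$ in $C^2(B)$.

The eigenvalue $z$ of $U_{d^*}(x_k)$ is simple and strictly dominant. So the spectral radius is an analytic function on real matrices near $U_{d^*}(x_k)$. Put $\mu_n(x)=r(U_n(x))$. After shrinking $B$, we have $\mu_n\to e^{h_{d^*}}$ in $C^2(B)$, and for large $n$,
$$\nabla^2\mu_n\le-2cI,\qquad|R_n|\le\frac C{z_n-\mu_n}\qquad\text{on }B,$$
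with $c>0$. The second bound follows from Cramer's rule and simplicity.

Let $y_n$ maximize $\mu_n$ on the convex set $B$. Then
$$z_n-\mu_n(x)\ge\mu_n(y_n)-\mu_n(x)\ge c|x-y_n|^2 .$$
So $|R_n(x)|\le C|x-y_n|^{-2}$ on $B$. As $N\ge3$, the claim follows.

By Vitali's theorem, $R_n$ converges in $L^1$. Hence $u_n\to u$ in $L^1$, with $u\ge0$, $\|u\|_1=1$ and $T_{d^*}u=zu$. This proves (a).

**(b)** We first show that (I) and $N\le2$ force $\Theta=\infty$. For $x$ near $x_1$ and $\gamma>\eta_{22}$ near $\eta_{22}$,
$$(\gamma-M_{22}(x))^{-1}=\frac{Q(x)}{\gamma-s(M_{22}(x))}+O(1).$$
Here $Q$ is continuous and $Q(x_1)=\phi\psi^T$, with nonnegative right and left Perron vectors $\phi,\psi$.

If $M_{12}(x_1)\phi=0$, then $(0,\phi)$ is a nonnegative eigenvector of the irreducible matrix $M(x_1)$ with a zero entry, which is impossible. Likewise $\psi^TM_{21}(x_1)\ne0$. Since $\eta_{22}-s(M_{22}(x))\le C|x-x_1|^2$ near $x_1$ and $N\le2$, some entry of $\tilde B_\gamma$ tends to infinity as $\gamma\downarrow\eta_{22}$.

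The matrix $\tilde B_\gamma$ is irreducible [Z, Lemma 4.4] and nonincreasing in $\gamma$. So this entry is diagonal or lies on a cycle whose other entries stay bounded away from zero. Hence $\Theta=\infty$.

We may therefore assume $N\ge3$. Since $\Theta<0$, we have $\lambda(d^\infty)=\eta_{22}$. Suppose the conclusion fails. The operator $P$ in (5) is bounded on $\mathbb R^{l_1}\times L^1(\Omega)^{l_2}$. By (a), this space contains a nonzero $u\ge0$ with $e^{P-\eta_{22}}u=u$. Then
$$(v,w)=\int_0^1e^{t(P-\eta_{22})}u\,dt$$
is nonnegative and nonzero, and $P(v,w)=\eta_{22}(v,w)$.

The second equation gives $w=(\eta_{22}-M_{22})^{-1}M_{21}\mathsf pv$ almost everywhere, so $v\ne0$. The first equation and monotone convergence give $\tilde B_\gamma v\to\eta_{22}v$ as $\gamma\downarrow\eta_{22}$.

Where $v_i=0$, cooperativity gives $(\tilde B_\gamma v)_i\ge0$. So for each $\varepsilon>0$ we have $\tilde B_\gamma v\ge(\eta_{22}-\varepsilon)v$ for $\gamma$ near $\eta_{22}$, and hence $s(\tilde B_\gamma)\ge\eta_{22}-\varepsilon$. Thus $\Theta\ge0$, a contradiction. ∎

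## 6. Proof of Theorem 4

Let $P^0(t)$ be the generator of (1) on $X_d$ with matrix $M^0$, and let $\Psi(t,s)$ be its evolution family. On continuous $1$-periodic $X_d$-valued functions put
$$\mathcal G=-\partial_t+P^0(t),\qquad\mathcal F=E_d(0)M^1(t).$$
The next-generation operator is $-\mathcal F\mathcal G^{-1}$, and $\mathcal R_0(d)$ is its spectral radius.

By variation of constants, periodic solutions of $(\gamma-\mathcal G)u=f$ correspond to solutions of
$$(I-e^{-\gamma}\Psi(1,0))u(0)=\int_0^1e^{-\gamma(1-s)}\Psi(1,s)f(s)\,ds .$$
As $\Psi$ is invertible, the right side ranges over all of $X_d$. Thus $\gamma\in\sigma(\mathcal G)$ exactly when $e^\gamma\in\sigma(\Psi(1,0))$. It follows that $s(\mathcal G)=\lambda(d,M^0)$ and that the resolvent is positive for real $\gamma>s(\mathcal G)$. The same holds for $\mathcal G+\mu^{-1}\mathcal F$, with the matrix $M^0+\mu^{-1}M^1$.

We use Thieme's theorem [Th, Theorem 3.5]. On an ordered Banach space with a normal generating cone, let $B$ and $B+C$ be resolvent positive, with $C$ positive and $s(B)<0$. Then $s(B+C)$ has the same sign as $r(-CB^{-1})-1$. It gives
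$$\operatorname{sign}(\mathcal R_0(d)-\mu)=\operatorname{sign}\lambda(d,M^0+\mu^{-1}M^1)\qquad(\mu>0).\tag{7}$$
In the autonomous case, the same theorem applied on $X_d$ shows that $r(-\mathcal F(P^0)^{-1})$ also satisfies (7). So our definition agrees with that of [Z].

We now pass from $\lambda$ to $\mathcal R_0$ as in [ZZ]. By (7) and Theorem 1, each strict inequality $\mathcal R_0(d^*)<\mu$ or $\mathcal R_0(d^*)>\mu$ with $\mu>0$ persists near $d^*$. This is continuity.

Finally, Theorem 1 shows that $\lambda(d^\infty)<0$ if and only if $\eta_{22}<0$ and $s(\tilde B_0)<0$. Applying this to $M^0+\mu^{-1}M^1$ in (7) gives the formula. ∎

## 7. Sharpness

In all examples $0\in\Omega$, $|\Omega|=1$ and $k_i\equiv1$. Thus $L_iu=\int u-u$ and $\chi_i=p_i=1$.

**Example 1: the exponent is optimal for all $l_1,l_2\ge1$.** Let $g=|x|^\alpha$ with $0<\alpha<N/l_2$. Give $M$ the diagonal entries $-a$ for $i\le l_1$ and $-g(x)$ for $i>l_1$. Put off-diagonal entries $1$ along the cycle
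$$1\to l_1+1\to\dots\to l\to1$$
and on the edges $1\leftrightarrow j$ for $2\le j\le l_1$. All other entries are zero.

Every $M(x)$ is irreducible, and $\eta_{22}=0$. Since $\int g^{-l_2}<\infty$, the matrix $\tilde B_\gamma+aI$ is bounded independently of $a$ and of $\gamma>0$. Fix $a$ so large that $\Theta<0$. Then $\lambda(d^\infty)=0$ and $\nu(d^\infty)=l_2$.

Let $d=(D,\dots,D,0,\dots,0)$. The principal submatrix on the cycle at $x=0$ gives $\lambda(d)\ge\eta(d)\ge\xi$, where $\xi>0$ solves
$$\xi^{l_2}(\xi+a+D)=1 .$$
So $\xi\sim D^{-1/l_2}$. By Theorem 2, $\lambda(d)-\lambda(d^\infty)$ has exact order $D^{-1/l_2}$. The case $l_1=1$ shows that the global exponent $1/(l-1)$ is optimal.

**Example 2: Theorem 2 needs a coupling hypothesis when $d^*$ has zero entries.** Let $l=2$ and $m_{11}=m_{22}=0$. Let $m_{12},m_{21}\ge0$ have disjoint supports and integral $1$. Then $\lambda(\infty,0)=0$ and $\nu(\infty,0)=1$.

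At $d=(\infty,\varepsilon)$ the eigenvalue equations are
$$\gamma v=\int m_{12}w,\qquad(\gamma+\varepsilon)w=m_{21}v+\varepsilon\int w .$$
For $\gamma>0$ they have a nonzero solution exactly when $\gamma^2(\gamma+\varepsilon)=\varepsilon$. Hence $\lambda(\infty,\varepsilon)\sim\varepsilon^{1/3}$. We do not determine the optimal exponent for general reducible systems at such points.

**Example 3: the Morse hypothesis cannot be omitted from Theorem 3(b).** Let $\Omega=(-\frac12,\frac12)$ and
$$M=\begin{pmatrix}-a&1\\1+|x|^{1/4}&-|x|^{1/2}\end{pmatrix}.$$
For large $a$ we have $\Theta=-a+\int(1+|x|^{1/4})|x|^{-1/2}<0$.

For $d=(D,0)$, the value $h_d(x)$ is the larger root of
$$(h+a+D)(h+|x|^{1/2})=1+|x|^{1/4}.$$
At $h=h_d(0)$ the left side is $1+O(|x|^{1/2})$. So $h_d(x)>h_d(0)$ for small $x\ne0$. The maximum is therefore attained away from $0$, where $h_d$ is locally Lipschitz. Hence $(\eta(d)-h_d)^{-1}\notin L^1$. By (A1), a principal eigenvalue exists for every finite $D>0$.

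**Example 4: both outcomes occur at $\Theta=0$.** Let $N\ge3$, $g=|x|^2$ and $G=\int g^{-1}$. Take $\zeta\in C_c^\infty(\Omega\setminus\{0\})$ with $\int\zeta=0$, and put
$$M=\begin{pmatrix}-G-\zeta&1\\1&-g\end{pmatrix}.$$
Then $d^\infty$ is a Morse point and $\Theta=0$. For large $D$, the number $\eta=\eta(D,0)$ is the positive root of $\eta(\eta+G+D)=1$.

Eliminating $u_2$ shows that $\gamma>\eta$ is an eigenvalue exactly when
$$Y(\gamma):=\int\frac{D\,dx}{D+\gamma+G+\zeta-(\gamma+g)^{-1}}=1 .$$
The function $Y$ decreases strictly to $0$. So a principal eigenvalue exists exactly when $Y(\eta)>1$.

For $\zeta=0$ we compute
$$Y(\eta)=D\eta(1+G\eta)=1-(1+G^2)\eta^2-G\eta^3 .$$
For general $\zeta$, expanding the integrand in $1/D$ on the support of $\zeta$ gives
$$Y(\eta)=1+D^{-2}\Big(\int\zeta^2-2\int\frac\zeta g-1-G^2\Big)+o(D^{-2}).$$
If $\zeta=0$, there is no principal eigenvalue for large $D$. If $\zeta$ is a large multiple of a fixed nonzero function, there is one for all large finite $D$.

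## References

[Bü] R. Bürger, Perturbations of positive semigroups and applications to population genetics, *Math. Z.* 197 (1988), 259–272.

[Co] J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, *J. Differential Equations* 249 (2010), 2921–2953.

[FLRX] Y.-X. Feng, W.-T. Li, S. Ruan, M.-Z. Xin, Principal spectral theory of time-periodic nonlocal dispersal cooperative systems and applications, *SIAM J. Math. Anal.* (2024).

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1995.

[LCW] X. Lin, J. Cheng, Q. Wang, Principal spectral theory and variational characterizations for nonlocal coupled cooperative systems and applications, arXiv:2607.20288.

[LW] X. Lin, Q. Wang, The spectral bound and basic reproduction ratio for nonlocal dispersal cooperative problems, *J. Math. Anal. Appl.* (2024).

[Nu] R. Nussbaum, Eigenvectors of nonlinear positive operators and the linear Krein–Rutman theorem, *Lecture Notes in Math.* 886 (1981), 309–330.

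[OSUU] M. A. Onyido, R. B. Salako, M. O. Uba, C. I. Udeani, Asymptotic limits of the principal spectrum point of a nonlocal dispersal cooperative system and application to a two-stage structured population model, arXiv:2306.17734.

[SZ] W. Shen, A. Zhang, Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats, *J. Differential Equations* 249 (2010), 747–795.

[Th] H. R. Thieme, Spectral bound and reproduction number for infinite-dimensional population structure and time heterogeneity, *SIAM J. Appl. Math.* 70 (2009), 188–211.

[WLSV] H. Wu, W.-T. Li, J.-W. Sun, H.-H. Vo, Principal spectral theory and asymptotic analysis for time-periodic cooperative systems with temporally nonlocal dispersal, arXiv:2602.09436.

[WZ] M. Wang, L. Zhang, Spectral bounds of cooperative nonlocal dispersal systems: monotonicity, domain limits, and applications, arXiv:2611.33573.

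[Z] L. Zhang, Principal spectral theory and asymptotic behavior of the spectral bound for partially degenerate nonlocal dispersal systems, *Adv. Nonlinear Stud.* (2024), arXiv:2307.16221.

[ZZ] L. Zhang, X.-Q. Zhao, Asymptotic behavior of the basic reproduction ratio for periodic reaction-diffusion systems, *SIAM J. Math. Anal.* 53 (2021), 6873–6909.
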